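\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\Large Every wheel other than $K_4$ is common}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is {\it common} if the uniformly random 2-edge-coloring of a large clique asymptotically has the fewest monochromatic copies of $H$.
The complete graph $K_4$, which is the smallest wheel, is not common, while even wheels are.
Among the odd wheels, only those with five and seven spokes were known to be common, both by computer-assisted flag algebra calculations.
We prove that every wheel other than $K_4$ is common. The proof uses no computer, which for the 5-wheel answers a question of Lee and of Chen.
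More generally, the cone over a 2-regular graph is common if and only if it contains no $K_4$.
\end{abstract}

\section{Introduction}
Call a graph $H$ {\it common} if, among all 2-edge-colorings of a large clique, the uniformly random one asymptotically minimizes the number of monochromatic copies of $H$.
Goodman~\cite{G59} proved that the triangle has this property. Erd\H{o}s~\cite{E62} expected the same of every clique, and Burr and Rosta~\cite{BR80} of every graph.
Counterexamples were found by Sidorenko~\cite{S89} and by Thomason~\cite{T89}, and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST96} then showed that no common graph contains $K_4$.
There is a parallel obstruction for {\it strongly common} graphs~\cite{BMN}, where each coloring is compared with the random coloring having the same color densities.
Chen and Ma~\cite{CM} showed that a graph with a triangle and at least four edges is never strongly common, and Versteegen~\cite{V} extended this to every odd girth.
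Thus the graphs that contain triangles but no $K_4$ are exactly those for which the stronger property is settled while commonness is not excluded by these obstructions.

Wheels have long been the test case in this range.
The {\it cone} $G^+$ over a graph $G$ is obtained by adding one vertex adjacent to all of $G$, and the {\it $\ell$-wheel} is $C_\ell^+$. In particular $C_3^+=K_4$.
Even wheels are common~\cite{JST96,S96}. Odd wheels are 4-chromatic, and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason asked whether a common graph can have chromatic number at least four.
Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} gave the first example by proving that the 5-wheel is common. Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} later did the same for the 7-wheel.
Both proofs are computer-assisted applications of flag algebras~\cite{R07}, and each treats a single graph. To our knowledge, no larger odd wheel was known to be common.
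Common graphs of every chromatic number are now known to exist~\cite{KVW,KoL}, but those constructions attach a large bipartite graph and say nothing about wheels.
Chen~\cite{C26} recently gave proofs without flag algebras for two 3-chromatic graphs on five vertices, and asked whether the 5-wheel has such a proof. He attributes the question also to Joonkyung Lee.

We settle all wheels at once. The notation for homomorphism densities is recalled in Section~2.

\begin{thm}\label{thm:main}
Let $G$ be a triangle-free 2-regular graph on $v\geq 5$ vertices. Then every graphon $W$ satisfies
$$t_{G^+}(W)+t_{G^+}(1-W)\ \geq\ 2^{1-e(G^+)}\Big(1+\frac{v}{600}\,t_{C_4}(2W-1)\Big).$$
In particular, $G^+$ is common, and the constant graphon $1/2$ is the only minimizer.
\end{thm}

The only triangle-free 2-regular graph not covered is $C_4$, whose cone is an even wheel. Together with the results quoted above, this gives a complete classification.

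\begin{cor}\label{cor}
The cone over a 2-regular graph is common if and only if it does not contain $K_4$. In particular, every wheel other than $K_4$ is common.
\end{cor}

So the odd wheels $C_5^+,C_7^+,C_9^+,\dots$ form an infinite family of planar 4-critical common graphs. By~\cite{CM}, none of them is strongly common.

Following Sidorenko's treatment of cones~\cite{S96}, we fix the apex and count copies of $G$ in its neighborhood.
As in the work of Kim and Lee~\cite{KL} on odd cycles, this count is governed by eigenvalues, and the difficulty lies in the negative ones. For an odd wheel they do not cancel between the two colors.
We bound them by a fourth moment, and we bound the largest eigenvalue from below by a test function built from codegrees.
The test function is chosen so that the one term of uncontrolled sign, the density of the house graph, cancels exactly. What remains is an elementary inequality that does not depend on $G$.

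Section~2 sets up the notation. Section~3 introduces the test function and proves two lemmas about it. Section~4 contains the eigenvalue estimate and the proof of Theorem~\ref{thm:main}. Section~5 closes with a question.

\section{Preliminaries}
A {\it kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb{R}$, and a {\it graphon} is a kernel with values in $[0,1]$. For a graph $H$ with $e(H)$ edges, put
$$t_H(U)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j)\prod_{i\in V(H)}dx_i.$$
Then $H$ is common if and only if $t_H(W)+t_H(1-W)\geq 2^{1-e(H)}$ for every graphon $W$; see~\cite{L12}.
For a real number or function $a$, we write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. Powers are taken afterwards, so $a_+^2=(a_+)^2$.

Fix a graphon $W$ and let $U=2W-1$, so that $|U|\leq1$. Define
$$\delta(x)=\int_0^1U(x,x')\,dx'\qquad\mbox{and}\qquad \rho(x,x')=\int_0^1U(x,z)U(z,x')\,dz.$$
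Note that $\iint\rho=\int\delta^2$, $\iint\rho^2=t_{C_4}(U)$ and $\iint\rho^3=t_{K_{2,3}}(U)$.

Choose an apex $z\in[0,1]$ and a color $\sigma\in\{-1,1\}$ uniformly and independently. The symbol $\E$ denotes expectation over this choice.
The neighborhood of $z$ in color $\sigma$ is represented by the measure
$$d\mu(x)=\big(1+\sigma U(z,x)\big)\,dx,\qquad\mbox{of total mass}\quad d=1+s\in[0,2],\quad\mbox{where } s=\sigma\delta(z).$$
All inner products and norms are taken in $L^2(\mu)$. Let $A$ and $M$ be the integral operators on $L^2(\mu)$ with kernels $\sigma U$ and $1+\sigma U$, and let $Q=\tr A^4$.
We also use the two functions
$$j(x)=\sigma\delta(x)\qquad\mbox{and}\qquad k(x)=\rho(z,x).$$
They take values in $[-1,1]$, and direct integration gives
\begin{equation}\label{eq:A1}
A1=j+k.
\end{equation}

If $G$ is a disjoint union of cycles of lengths $\ell_1,\dots,\ell_m$, write $N_G=\prod_{i}\tr M^{\ell_i}$. This is the weighted number of copies of $G$ in the chosen neighborhood. Integrating over the apex last, we get
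\begin{equation}\label{eq:cone}
2^{e(G^+)-1}\big(t_{G^+}(W)+t_{G^+}(1-W)\big)=\frac{t_{G^+}(1+U)+t_{G^+}(1-U)}{2}=\E N_G.
\end{equation}

The next proposition lists everything we use about the averaging over $z$ and $\sigma$.

\begin{prop}\label{prop}
Let $F:[-1,1]\to\mathbb{R}$ be bounded and measurable. Then
\begin{itemize}
\item[(i)] $\E s=\E\, s|s|=0$;
\item[(ii)] $\E\langle F(k),j\rangle=\E\big[s\int F(k)\,d\mu\big]$;
\item[(iii)] $\E\int j\,d\mu=\E\int k\,d\mu=\E s^2$ and $\E\int k^2\,d\mu=t_{C_4}(U)$;
\item[(iv)] $\E\big[Q-2\langle k,Ak\rangle\big]\leq \E\int(k^2+3k^3)\,d\mu$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) holds because $s$ is odd in $\sigma$. Both $U$ and $\rho$ are symmetric, so exchanging the variables $z$ and $x$ gives (ii).
Taking $F=1$ in (ii) gives $\E\int j\,d\mu=\E[sd]=\E s^2$. Averaging over $\sigma$ gives $\E\int k^i\,d\mu=\iint\rho^i$ for every $i\geq1$, and the rest of (iii) follows.

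For (iv), write
$$Q=\int_{[0,1]^4}\prod_{i\in\mathbb{Z}_4}U(x_i,x_{i+1})\big(1+\sigma U(z,x_i)\big)\,dx_i$$
and expand. Only the terms with an even number of factors $\sigma U(z,x_i)$ survive the average over $\sigma$. Hence
$$\E Q=t_{C_4}(U)+2t_{K_{2,3}}(U)+4t_{D}(U)+t_{C_4^+}(U),$$
where $D$ is the house graph, that is, a triangle and a 4-cycle sharing an edge. In the same way,
$$\E\langle k,Ak\rangle=2\int_{[0,1]^3} U(z,x)\rho(z,x)\,U(x,x')\rho(x',z)\,dx\,dx'\,dz=2t_D(U).$$
Finally, let $\tau(z,x,x')=\int_0^1U(z,x'')U(x,x'')U(x',x'')\,dx''$. Then
$$t_{C_4^+}(U)=\int_{[0,1]^3}\tau(z,x,x')^2\,U(z,x)U(z,x')\,dx\,dx'\,dz\leq\int_{[0,1]^3}\tau^2=t_{K_{2,3}}(U).$$
So the left side of (iv) is at most $t_{C_4}(U)+3t_{K_{2,3}}(U)$, which equals the right side.
\end{proof}

\section{The test function $h$}
Throughout, let $\beta=9/14$ and $\Lambda=\beta^2/2=81/392$. Define the functions
$$r=\frac27k_+^2,\qquad p=\beta k+r=\frac{9k+4k_+^2}{14},\qquad h=1+p,$$
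and the numbers
$$a=\int p\,d\mu,\qquad b=\int r\,d\mu,\qquad R=\int p^2\,d\mu,\qquad n=\|h\|^2=1+s+2a+R.$$
The function $p$ has the same sign as $k$. We further set
$$\varphi=\frac16k_+^2+\frac85p_-^2+\frac73p_-^3,\qquad B=a^2+b(2a-b)+\int\varphi\,d\mu,\qquad \Gamma=3s^2-s|s|+4sa+B.$$
The term $-s|s|$ has mean zero. Its purpose is to move some slack from the color in which $z$ has the larger degree to the other color.

The first lemma bounds the quadratic form of $M$ at $h$ on average.

\begin{lem}\label{lem:avg}
We have $\ \E\big[\langle h,Mh\rangle-n-\Lambda Q\big]\geq\E\Gamma+\frac1{600}t_{C_4}(U)$.
\end{lem}

\begin{proof}
We have $\langle h,Mh\rangle=(d+a)^2+\langle h,Ah\rangle$. By \eqref{eq:A1}, it follows that
$$\langle h,Mh\rangle-n=s+s^2+2sa+a^2+\int(j+k)\,d\mu+2\langle p,j\rangle+\int(2pk-p^2)\,d\mu+\langle p,Ap\rangle.$$
By parts (i)--(iii) of Proposition~\ref{prop},
\begin{equation}\label{eq:avg1}
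\E\big[\langle h,Mh\rangle-n\big]=\E\Big[3s^2-s|s|+4sa+a^2+\int(2pk-p^2)\,d\mu+\langle p,Ap\rangle\Big].
\end{equation}

Next, $\langle p,Ap\rangle=\beta^2\langle k,Ak\rangle+\langle r,A(2p-r)\rangle$. Write the kernel of $A$ as $1-(1-\sigma U)$.
Both $1-\sigma U$ and $r$ are nonnegative, and $2p-r=2\beta k+r\leq11/7$. Using \eqref{eq:A1} again, we obtain
$$\langle r,A(2p-r)\rangle\geq b(2a-b)-\frac{11}7\int r\,(d-j-k)\,d\mu.$$
By Proposition~\ref{prop}(ii), the last integral has the same expectation as $\int r(1-k)\,d\mu$.
Moreover, since $\beta^2=2\Lambda$, Proposition~\ref{prop}(iv) gives
$$\E\big[\beta^2\langle k,Ak\rangle-\Lambda Q\big]\geq-\Lambda\,\E\int(k^2+3k^3)\,d\mu.$$
Substituting into \eqref{eq:avg1}, we find
$$\E\big[\langle h,Mh\rangle-n-\Lambda Q\big]\geq\E\Big[3s^2-s|s|+4sa+a^2+b(2a-b)+\int f\,d\mu\Big],$$
where $f=2pk-p^2-\Lambda(k^2+3k^3)-\frac{11}7r(1-k)$.

At points where $k\geq0$, we have
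$$f=\frac{k^2(85+13k-32k^2)}{392}\geq\frac{66}{392}k^2=\varphi+\frac{k^2}{588}.$$
At points where $k\leq0$, we have
$$f=\frac{261k^2+243|k|^3}{392}=\frac{29}{18}p^2+\frac73|p|^3=\varphi+\frac{9k^2}{1960}.$$
Thus $f\geq\varphi+k^2/600$ everywhere, and Proposition~\ref{prop}(iii) finishes the proof.
\end{proof}

For $y\geq0$, define
\begin{equation}\label{eq:g}
g(y)=\frac{y^5-1}5-\Big(\frac{m^5}5-\Lambda m^4\Big)_+,\qquad\mbox{where } m=\min\{y,d\}.
\end{equation}
The second lemma holds for each fixed $z$ and $\sigma$. It uses only that $d\leq2$ and $|k|\leq1$.

\begin{lem}\label{lem:key}
For every $y\geq0$, we have $\Psi:=g(y)-(y-1)n+\Gamma\geq0$.
\end{lem}

\begin{proof}
If $d=0$, then $n=0$, $\Gamma=4$ and $g(y)\geq-1/5$. So assume $d>0$. Put
$$P=\int k_+\,d\mu,\qquad T=\int k_+^2\,d\mu,\qquad u=\int p_+\,d\mu,\qquad w=\int p_-\,d\mu.$$
Then $a=u-w$, $u=(9P+4T)/14$ and $b=2T/7$. Since $k_+\leq1$, we also have
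\begin{equation}\label{eq:basic}
T\leq P,\qquad u\geq\frac{13}{14}T,\qquad b\leq\frac u3,\qquad\int p_+^2\,d\mu\leq\Big(\frac{13}{14}\Big)^2T\leq\frac78T.
\end{equation}

\medskip\noindent{\bf A lower bound on $\Gamma$.} We first show that
\begin{equation}\label{eq:Gamma}
\Gamma\geq\tfrac15(s+2a)_-^2.
\end{equation}
Let $\alpha=a_-$, and note that $w\geq\alpha$. Jensen's inequality gives $\int\varphi\,d\mu\geq\frac{8w^2}{5d}+\frac{7w^3}{3d^2}$. We claim that
\begin{equation}\label{eq:B}
B\geq a^2+\frac{8\alpha^2}{5d}+\frac{7\alpha^3}{3d^2}.
\end{equation}
As $d\leq2$, it is enough to check that $\frac45(w^2-\alpha^2)+b(2a-b)\geq0$.
If $a\leq0$, then $w^2-\alpha^2=u(2\alpha+u)\geq3b(2\alpha+b)$, which suffices.
If $a\geq0$, then either $b\leq2a$, or $w=u-a\geq3b-b/2$, and either alternative suffices. This proves \eqref{eq:B}.

Suppose $s\leq0$. Then $\Gamma\geq(2s+a)^2$ by \eqref{eq:B}, and $2s+a\leq(s+2a)/2$, so \eqref{eq:Gamma} holds. It is also clear when $s,a\geq0$.
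Suppose finally that $0\leq s\leq1$ and $a=-\alpha\leq0$. We use the three inequalities
$$\alpha^3\geq s\alpha^2-\frac4{27}s^3,\qquad\frac{s}{d^2}\leq\frac14,\qquad\frac8{5d}+\frac{7s}{3d^2}\geq1.38.$$
(After multiplication by $d^2=(1+s)^2$, the difference of the two sides of the last one is concave in $s$ and positive at $s=0$ and $s=1$.)
With \eqref{eq:B}, they give $B\geq2.38\alpha^2-0.09s^2$. Hence
$$\Gamma-\tfrac15(s-2\alpha)^2\geq1.71s^2-3.2s\alpha+1.58\alpha^2\geq0,$$
because $3.2^2<4\cdot1.71\cdot1.58$. This proves \eqref{eq:Gamma}.

\medskip\noindent{\bf Case 1: $y\leq1$.}
Since $5\Lambda>1$, we have $g(y)=(y^5-1)/5$. If $n\geq1$, then $g(y)-(y-1)n\geq g(y)-(y-1)\geq0$.
If $n=q^4$ with $0\leq q\leq1$, then $g(y)-(y-1)n$ is smallest at $y=q$, where it equals
$$-\tfrac15(1-q)^2(1+2q+3q^2+4q^3)\geq-\tfrac15(1-q^4)^2=-\tfrac15(1-n)^2.$$
Since $1-n\leq(s+2a)_-$, in both situations \eqref{eq:Gamma} yields $\Psi\geq0$.

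\medskip
It remains to treat $y\geq1$. We have $n\leq d\,(27/14)^2<8$, while $g'(y)=y^4\geq16$ for $y>2$. So $\Psi$ increases for $y\geq 2$, and we may assume that $\eta:=y-1\in[0,1]$. We will use
\begin{equation}\label{eq:glow}
g(y)-\eta\geq2\eta^2-2\min\{\eta,s_+\}^2.
\end{equation}
For $s\leq0$ this follows from $g(y)=(y^5-1)/5$. For $s\geq0$ we have $m=1+\zeta$ with $\zeta=\min\{\eta,s\}$, and
$$g(y)-\eta=\int_m^y(t^4-1)\,dt+\Big(\min\Big\{\frac{m^5}5,\Lambda m^4\Big\}-\frac15-\zeta\Big).$$
The integral is at least $2\eta^2-2\zeta^2$. The bracket is nonnegative, since $m^5\geq1+5\zeta$ and
$$\Lambda m^4-\frac15-\zeta\geq\frac{13}{1960}-\frac{17}{98}\zeta+\frac{243}{196}\zeta^2,$$
where the quadratic has negative discriminant. This proves \eqref{eq:glow}. Note also that
$$\Psi=\big(g(y)-\eta\big)-\eta(s+2a+R)+\Gamma.$$

\medskip\noindent{\bf Case 2: $0\leq\eta\leq1$ and $s\leq0$.}
Let $\theta=-s$. By the Cauchy--Schwarz inequality, $P^2\leq(1-\theta)T$ and $w^2\leq\int p_-^2\,d\mu$. Together with \eqref{eq:basic}, this gives
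$$\int\varphi\,d\mu-\eta R\geq\frac{P^2+\theta T}6-\frac78\eta T+\frac35w^2.$$
By \eqref{eq:glow}, therefore,
$$\Psi\geq2\eta^2-\eta\Big(2a+\frac78T-\theta\Big)+4\theta^2-4\theta a+\frac{\theta T}6+a^2+\frac47aT-\frac4{49}T^2+\frac{P^2}6+\frac35w^2.$$
Minimizing the right side over all real $\eta$, and then over all real $\theta$, we get
\begin{align*}
\Psi&\geq a^2+\frac47aT-\frac4{49}T^2-\frac18\Big(2a+\frac78T\Big)^2-\frac2{31}\Big(\frac72a-\frac{37}{96}T\Big)^2+\frac{P^2}6+\frac35w^2\\
&=-\frac9{31}a^2+c_1aT-c_2T^2+\frac{P^2}6+\frac35w^2,
\end{align*}
where $c_1=0.30798\ldots$ and $c_2=0.18691\ldots$.
Now substitute $a=u-w$. The terms containing $w$ add up to $(\frac35-\frac9{31})w^2+(\frac{18}{31}u-c_1T)w$, which is nonnegative by \eqref{eq:basic}.
With $u=(9P+4T)/14$, the other terms add up to at least
$$0.046P^2+0.091PT-0.123T^2.$$
This is nonnegative because $0\leq T\leq P$.

\medskip\noindent{\bf Case 3: $0\leq\eta\leq1$ and $s\geq0$.}
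Here $\Gamma=2s^2+4sa+B$. We show that
\begin{equation}\label{eq:case3}
\Psi':=2\eta^2-\eta(s+2a+R)+4sa+B\geq0\qquad\mbox{whenever } s\leq\eta\leq1.
\end{equation}
This is enough. If $\eta\geq s$, then $\Psi\geq\Psi'$ by \eqref{eq:glow}. If $\eta\leq s$, then $\Psi\geq\Gamma-\eta(s+2a+R)$.
The last expression is linear in $\eta$, and it is nonnegative at $\eta=0$ by \eqref{eq:Gamma} and at $\eta=s$ by \eqref{eq:case3}.

For every $q\geq0$ we have $\frac73q^3-\eta q^2\geq-\frac4{147}\eta^3$. Apply this with $q=p_-$, and use \eqref{eq:basic}, $d\leq2$, $\eta\leq1$ and $T=7b/2$. We obtain
$$\int\varphi\,d\mu-\eta R\geq\Big(\frac16-\frac78\eta\Big)T+\frac{8w^2}{5d}-\frac8{147}\eta^3\geq-\frac52\eta b+0.8w^2-0.06\eta^2.$$
Consequently
$$\Psi'\geq1.94\eta^2-\eta s+(4s-2\eta)a+a^2+b(2a-b)-\frac52\eta b+0.8w^2.$$
Fix $\eta,u,w$, and hence $a$. The right side is linear in $s\in[0,\eta]$ and concave in $b\in[0,u/3]$, so we need only check the four corners.
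\begin{itemize}
\item For $s=0$ and $b=0$, it is at least $1.94\eta^2-2\eta a+a^2\geq0$.
\item For $s=\eta$ and $b=0$, it equals $0.94\eta^2+2\eta a+a^2+0.8w^2$. This is clearly nonnegative if $a\geq0$. If $a<0$, then $w\geq|a|$, and it is at least $0.94\eta^2-2\eta|a|+1.8a^2\geq0$.
\item For $s=0$ and $b=u/3$, it equals
$$1.94\eta^2-\eta\Big(\frac{17}6u-2w\Big)+\frac{14}9u^2-\frac83uw+1.8w^2.$$
Its minimum over real $\eta$ is at least $0.52u^2-1.21uw+1.28w^2\geq0$.
\item For $s=\eta$ and $b=u/3$, it equals
$$0.94\eta^2+\eta\Big(\frac76u-2w\Big)+\frac{14}9u^2-\frac83uw+1.8w^2.$$
Its minimum over real $\eta$ is at least $1.19u^2-1.43uw+0.73w^2\geq0$.
\end{itemize}
This proves \eqref{eq:case3}, and with it the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The graph $G$ enters only through the following estimate.

\begin{lem}\label{lem:spec}
Let $G$ be a triangle-free 2-regular graph on $v\geq5$ vertices, and let $y\geq0$ be the largest eigenvalue of $M$ (with $y=0$ if $d=0$). Then
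$$\frac{N_G-1}v+\Lambda Q\geq g(y).$$
\end{lem}

\begin{proof}
Let $\xi_0\geq0$ be such that $\xi_0^4$ is the sum of the fourth powers of the negative eigenvalues of $M$.
The operator $M-A$ has kernel $1$, so it is positive semidefinite. By the min--max principle, the $i$-th most negative eigenvalue of $M$ is at least that of $A$, for every $i$. Hence
$$\xi_0^4\leq Q\leq(\tr A^2)^2\leq d^4.$$
Put $\xi=\min\{\xi_0,y\}$. Then $\xi\leq\min\{y,d\}$ and $Q\geq\xi^4$.

For even $\ell\geq4$ we have $\tr M^\ell\geq y^\ell$. For odd $\ell\geq5$ we have $\tr M^\ell\geq y^\ell-\xi_0^\ell$, and also $\tr M^\ell\geq0$ because the kernel of $M$ is nonnegative. So for odd $\ell\geq 5$,
$$\tr M^\ell\geq y^\ell-\xi^\ell\geq y^{\ell-5}(y^5-\xi^5).$$
Suppose that $G$ has $c$ odd cycles. As $G$ is triangle-free, $5c\leq v$, and therefore
$$N_G\geq y^{v-5c}(y^5-\xi^5)^c\geq(y^5-\xi^5)^{v/5}\geq1+\frac v5\big(y^5-\xi^5-1\big).$$
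The last step is Bernoulli's inequality, which applies since $v\geq5$. It follows that
$$\frac{N_G-1}v+\Lambda Q\geq\frac{y^5-1}5-\Big(\frac{\xi^5}5-\Lambda\xi^4\Big).$$
The function $t^5/5-\Lambda t^4$ is nonpositive on $[0,5\Lambda]$ and increasing beyond that interval. Since $\xi\leq\min\{y,d\}$, the right side is at least $g(y)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}.]
Fix $z$ and $\sigma$, and let $y$ be as in Lemma~\ref{lem:spec}. Then $\langle h,Mh\rangle\leq yn$. By Lemmas~\ref{lem:spec} and~\ref{lem:key},
$$\frac{N_G-1}v\ \geq\ g(y)-\Lambda Q\ \geq\ (y-1)n-\Gamma-\Lambda Q\ \geq\ \langle h,Mh\rangle-n-\Lambda Q-\Gamma.$$
Taking expectations and applying Lemma~\ref{lem:avg}, we get
$$\E N_G\geq1+\frac v{600}\,t_{C_4}(U).$$
By \eqref{eq:cone}, this is the required inequality.
Finally, $t_{C_4}(U)$ is the sum of the fourth powers of the eigenvalues of $U$ on $L^2[0,1]$. So it is nonnegative, and it vanishes only if $W=1/2$ almost everywhere.
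\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}.]
Let $G$ be 2-regular. If $G$ has a triangle, then $G^+$ contains $K_4$ and is not common by~\cite{JST96}.
Otherwise $G^+$ contains no $K_4$. It is then common by~\cite{JST96,S96} if $G=C_4$, and by Theorem~\ref{thm:main} in all other cases.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} is also a stability result. Since $t_{C_4}(2W-1)$ is at least the fourth power of the cut norm of $2W-1$ (see~\cite{L12}), any coloring that nearly minimizes the number of monochromatic $\ell$-wheels, for some $\ell\geq5$, is quasirandom.

The proof shows where $K_4$ differs from the other wheels. Lemma~\ref{lem:spec} controls the $\ell$-th powers of the negative eigenvalues by their fourth powers, which is possible for $\ell\geq5$ but not for $\ell=3$.

Our argument relies on having a single apex: the symmetry between $z$ and $x$ in Proposition~\ref{prop}(ii) has no direct analogue for several.
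Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} studied graphs obtained by adding several apex vertices to a bipartite graph. Corollary~\ref{cor} suggests asking the same about odd cycles.

\begin{quest}
Let $\ell\geq5$ be odd and let $i\geq2$. Is the graph obtained by joining an independent set of size $i$ completely to $C_\ell$ always common?
\end{quest}

\end{document}
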